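\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title[Polynomial Averages Along Integer Cantor Sets]{Polynomial Ergodic Averages Along Integer Cantor Sets: Convergence for $p>1$ and Divergence at the Endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal C$ consist of the nonnegative integers whose base-$d$ digits lie in an alphabet $D\subsetneq\{0,\dots,d-1\}$, where $0\in D$ and $|D|\geq2$. For every polynomial $P$ with integer coefficients and every $1<p<\infty$, we show that the ergodic averages of an $L^p$ function along $P(n)$, $n\in\mathcal C$, converge almost everywhere. Brokering Pinilla, Iosevich and Krause had treated $P(n)=n$ and $p\geq2$, and asked for both extensions. The range of $p$ is optimal: convergence fails in $L^1$ for $P(n)=n$ whenever $D$ tiles $\{0,\dots,d-1\}$. Both results have counterparts for differentiation by Cantor measures on the line.
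\end{abstract}

\maketitle

\section{Introduction}
Fix a base $d\geq3$ and an alphabet $D\subsetneq\{0,\dots,d-1\}$ with $0\in D$ and $q:=|D|\geq2$. The associated integer Cantor set and its initial segments are
\[
\mathcal C:=\Big\{\sum_{j=0}^Ja_jd^j:J\geq0,\ a_j\in D\Big\},\qquad\mathcal C_N:=\mathcal C\cap\{1,\dots,N\}.
\]
Although these sets are very sparse, their product structure makes them accessible to Fourier analysis, as in the work of Maynard \cite{May} on primes and of Green \cite{Green} on Waring's problem. Mean ergodic theorems along them were proved by Burgin, Fragkos, Lacey, Mena and Reguera \cite{B+}. The question of pointwise convergence, raised there and in \cite{KS}, was answered by Brokering Pinilla, Iosevich and Krause. Their theorem builds on a maximal inequality of Bourgain for $q=2$, which is discussed in their paper.

\begin{theorem}[\cite{BIK}]\label{t:BIK}
If $T$ preserves a $\sigma$-finite measure $\mu$ on $X$ and $f\in L^p(X)$ with $2\leq p<\infty$, then $|\mathcal C_N|^{-1}\sum_{n\in\mathcal C_N}f(T^nx)$ converges for almost every $x$.
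\end{theorem}

Two problems are posed in \cite{BIK}: to go below $L^2$, and to replace $n$ by a polynomial in $n$. Our main theorem solves them simultaneously. It is the analogue for $\mathcal C$ of Bourgain's polynomial ergodic theorem \cite{Bou}.

\begin{theorem}\label{t:main0}
Let $P\in\Z[x]$, and let $T$ preserve a $\sigma$-finite measure $\mu$ on $X$. Assume that $T$ is invertible or that $P\geq0$ on $\mathcal C$. Then for all $1<p<\infty$ and $f\in L^p(X)$, the averages
\begin{equation}\label{e:avg}
C_N^Tf(x):=\frac1{|\mathcal C_N|}\sum_{n\in\mathcal C_N}f(T^{P(n)}x)
\end{equation}
converge almost everywhere and in $L^p(X)$.
\end{theorem}

As in \cite{BIK}, convergence comes from a variational inequality. List $\mathcal C$ as $0=\Phi(0)<\Phi(1)<\cdots$, and set
\[
A_M^Tf(x):=\frac1M\sum_{0\leq j<M}f(T^{P(\Phi(j))}x),\qquad
\G_s:=\{uq^n:n\geq0,\ q^s\leq u<q^{s+1}\}.
\]
The $r$-variation of a sequence is
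\[
\V^r(a_n:n):=\sup_{J,\ n_0<\dots<n_J}\Big(\sum_{j=1}^J|a_{n_j}-a_{n_{j-1}}|^r\Big)^{1/r}.
\]

\begin{theorem}\label{t:main}
In the setting of Theorem \ref{t:main0}, for $1<p<\infty$, $r>2$ and each integer $s\geq0$,
\[
\big\|\sup_{M\geq1}|A_M^Tf|\big\|_{L^p(X)}+\big\|\V^r(A_M^Tf:M\in\G_s)\big\|_{L^p(X)}\lesssim_{d,D,P,p,r,s}\|f\|_{L^p(X)}.
\]
\end{theorem}

The essential case is the shift on the integers.

\begin{theorem}\label{t:mainZ}
Let $A_Mf(x):=\frac1M\sum_{0\leq j<M}f(x-P(\Phi(j)))$. For $1<p<\infty$, $r>2$ and each integer $s\geq0$,
\[
\big\|\V^r(A_Mf:M\in\G_s)\big\|_{\ell^p(\Z)}\lesssim_{d,D,P,p,r,s}\|f\|_{\ell^p(\Z)}.
\]
\end{theorem}

Unlike Birkhoff's theorem, Theorem \ref{t:main0} does not extend to $p=1$, even for $P(n)=n$. Say that $D$ \emph{tiles} if there is a set $D'\subset\Z$ such that $(a,a')\mapsto a+a'$ is a bijection from $D\times D'$ onto $\{0,\dots,d-1\}$. Examples are $D=\{0,\dots,q-1\}$ with $q\mid d$, and $D=\{0,2\}$ with $d=4$.

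\begin{theorem}\label{t:L1}
Suppose that $D$ tiles and $P(n)=n$. For every invertible aperiodic measure-preserving transformation $T$ of a standard probability space $X$, there is a nonnegative $f\in L^1(X)$ with $\limsup_NC_N^Tf=\infty$ almost everywhere.
\end{theorem}

Rescaling gives the following statement, whose first part was proved for $p\geq2$ in \cite{BIK}. Let $\nu$ be the law of $\sum_{j\geq1}a_jd^{-j}$, with the $a_j$ independent and uniform on $D$, and put
\[
\mathcal K_nf(x):=\int f(x-d^{-n}y)\,d\nu(y).
\]

\begin{cor}\label{c:cantor}
If $p>1$ and $f\in L^p_{\mathrm{loc}}(\R)$, then $\mathcal K_nf\to f$ almost everywhere. If $D$ tiles, there is a nonnegative $f\in L^1_{\mathrm{loc}}(\R)$ with $\limsup_n\mathcal K_nf=\infty$ almost everywhere.
\end{cor}

Divergence in $L^1$ is known along the squares \cite{BM}, and along higher powers and the primes \cite{LaV}. Lacunary maximal operators that are not of weak type $(1,1)$ were recently obtained from specially constructed measures with Fourier decay \cite{CHW,FWZ,Zhou}. Corollary \ref{c:cantor} concerns classical self-similar measures, such as the quarter Cantor measure.

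\medskip

The proofs draw on several earlier ideas. For linear $P$ there is no Fourier decay, so the usual Littlewood--Paley decomposition is of no help. We decompose instead with respect to a sequence of ever slower random walks. The pieces gain $2^{-ci^2}$ on $\ell^2$ and lose only $C^i$ elsewhere, which permits a bootstrap of the kind used in \cite{NSW,DR}. The martingales attached to the walks go back to Rota \cite{Rota}, and we use them much as in \cite[Lemma 3.1]{BIK}.

For $\deg P\geq2$ we prove a Weyl inequality without logarithmic losses. Green \cite[Proposition 2.1]{Green} proved one for monomials and two-digit alphabets, and we borrow his reduction to a multilinear form and his use of repeated sums. We work in short windows of digits and then glue the resulting rational approximations. The circle method that follows is modelled on \cite{Bou,MST}. Theorem \ref{t:L1} adapts the inductive scheme of Ornstein \cite{Orn}, which Tao \cite{Tao} used for free groups.

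We do not settle the case $p=1$ when $\deg P\geq2$, or when $D$ does not tile. In particular it remains open for the middle-thirds alphabet.

\medskip

Section \ref{s:prelim} fixes notation and states the results we quote. Sections \ref{s:walk} and \ref{s:weyl} develop the tools for linear and nonlinear $P$, respectively, and Section \ref{s:proof} proves Theorems \ref{t:mainZ}, \ref{t:main} and \ref{t:main0}. Theorem \ref{t:L1} is proved in Section \ref{s:L1}, and Corollary \ref{c:cantor} in Section \ref{s:euc}.

\section{Preliminaries}\label{s:prelim}

\subsection{General Notation}
We write $e(t):=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. Fourier transforms are taken with the kernel $e(-xt)$. The operator with multiplier $\mathfrak m$, on $\Z$ or on $\R$, is $\Op(\mathfrak m)$, and $\|\mathfrak m\|_{M_p}$ is its $L^p$ norm. We use the norm
\[
\W^r(a_n:n):=\sup_n|a_n|+\V^r(a_n:n),
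\]
which is at most $3(\sum_n|a_n|^2)^{1/2}$ for $r\geq2$.

\subsection{Asymptotic Notation}
Both $X\lesssim Y$ and $X=O(Y)$ mean $|X|\leq CY$. Implicit constants, and the positive constants $c$ and $C$, may depend on $d,D,P,p,r,s$. Further dependence is shown by subscripts.

\subsection{Cantor-Set Notation}
Let $\D_n:=\mathcal C\cap[0,d^n)$, a set of size $q^n$. Comparing digits shows that
\begin{equation}\label{e:Phi}
\Phi(vq^n+j)=d^n\Phi(v)+\Phi(j),\qquad v\geq0,\quad0\leq j<q^n.
\end{equation}
The average $B_nf(x):=\E_{a\in\D_n}f(x-a)$ has multiplier
\[
b_n(t):=\prod_{j<n}m(d^jt),\qquad m(t):=\E_{a\in D}e(-at).
\]

If $g=\gcd D$, then replacing $D$ by $D/g$ and $P(x)$ by $P(gx)$ leaves $A_M$ unchanged. So in proving Theorem \ref{t:mainZ}, and throughout Sections \ref{s:walk} and \ref{s:weyl}, \emph{we assume that $\gcd D=1$}. Then
\[
1-|m(t)|^2=2\,\E_{a,a'\in D}\sin^2(\pi(a-a')t)
\]
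vanishes only on $\Z$, and to second order. With $w(t):=|1-e(t)|^2$, it follows that
\begin{equation}\label{e:decay}
|m(t)|\leq e^{-cw(t)},\qquad|b_n(t)|\leq e^{-cW_n(t)},\qquad W_n(t):=\sum_{j<n}w(d^jt).
\end{equation}

\subsection{Martingale and Multiplier Inequalities}
In this subsection $1<p<\infty$ and $r>2$.

\begin{proposition}[Doob, Burkholder, L\'epingle \cite{Lep}]\label{p:mart}
Let $\mathcal B_0\supset\dots\supset\mathcal B_K$ be $\sigma$-algebras in a probability space, and let $F_j=\E(F_0\mid\mathcal B_j)$. Then
\[
\|\W^r(F_j:j)\|_p\lesssim_{p,r}\|F_0\|_p\approx_p\Big\|\Big(|F_K|^2+\sum_{j<K}|F_j-F_{j+1}|^2\Big)^{1/2}\Big\|_p.
\]
\end{proposition}

\begin{proposition}[{\cite[Theorems A and B]{DR}, \cite[Theorem 1.1]{JSW}}]\label{p:cont}
Let $\psi,\psi'$ be Fourier transforms of compactly supported probability measures on $\R$, with $|\psi(\theta)|+|\psi'(\theta)|\lesssim|\theta|^{-c}$, and let $\Lambda>1$. Then
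\[
\big\|\W^r\big(\Op(\psi(\Lambda^n\cdot))f:n\geq0\big)\big\|_p\lesssim\|f\|_p,\qquad
\Big\|\sum_n\epsilon_n(\psi-\psi')(\Lambda^n\cdot)\Big\|_{M_p}\lesssim1
\]
for all finitely supported sequences with $|\epsilon_n|\leq1$. The constants depend only on $\psi,\psi',\Lambda,p,r$.
\end{proposition}

Let $\Sigma_l$ be the set of rationals in $\R/\Z$ of denominator at most $2^l$, with $\Sigma_{-1}:=\emptyset$. Thus $|\Sigma_l|\leq4^l$, and the points of $\Sigma_l$ are $4^{-l}$-separated. For $\mathfrak m$ supported near $0\in\R$, put
\[
\mathfrak m^{[l]}(\beta):=\sum_{\rho\in\Sigma_l}\mathfrak m(\beta-\rho),\qquad\beta\in\R/\Z.
\]
We need the Ionescu--Wainger theorem \cite{IW} in the form proved in \cite{KMPWW}; see also \cite[Theorem 1.9]{KMSZ} with trivial weight.

\begin{proposition}\label{p:IW}
For each even integer $p_0\geq2$ there is $C_{p_0}$ with the following property. If $l\geq0$ and $\mathfrak m$ is supported in $|\theta|\leq2^{-C_{p_0}(l+1)}$, then for all $\varepsilon>0$ and $p_0'\leq p\leq p_0$,
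\[
\|\mathfrak m^{[l]}\|_{M_p(\Z)}\lesssim_{p_0,\varepsilon}2^{\varepsilon l}\|\mathfrak m\|_{M_{p_0}(\R)}.
\]
\end{proposition}

\begin{proposition}[{\cite[Corollary 2.1]{MSW}}]\label{p:MSW}
Let $Q$ be a positive integer, and let $\mathfrak m_1,\dots,\mathfrak m_J$ be bounded and supported in $|\theta|<1/(2Q)$. Give $\mathbb C^J$ any norm. If $f\mapsto(\Op(\mathfrak m_j)f)_j$ has norm $K$ from $L^p(\R)$ to $L^p(\R;\mathbb C^J)$, then the operator formed from the multipliers $\sum_{a\in\Z}\mathfrak m_j(\beta-a/Q)$ has norm at most $CK$ from $\ell^p(\Z)$ to $\ell^p(\Z;\mathbb C^J)$, with $C$ absolute.
\end{proposition}

\section{Variational Estimates from Slow Random Walks}\label{s:walk}
For a sequence $U=(U_n)_{n\geq0}$ of convolution operators on $\Z$, let $\mathcal R_p(U)$ be the norm of $(g_n)\mapsto(U_ng_n)$ on $\ell^p(\Z;\ell^2)$. This quantity is subadditive and submultiplicative in $U$, and log-convex in $1/p$. Duality and reflection give $\mathcal R_p=\mathcal R_{p'}$, and $\mathcal R_2(U)$ is the supremum of the moduli of the multipliers. If each $U_n$ is convolution with a probability measure, then
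\begin{equation}\label{e:vv}
\big\|\sup_n|U_nf|\big\|_p\leq K\|f\|_p\ \text{ for all }f\quad\Longrightarrow\quad\mathcal R_{2p/(p+1)}(U)\leq K^{1/2}.
\end{equation}
Indeed, positivity gives the bound $K$ on $\ell^p(\Z;\ell^\infty)$, and we interpolate with the bound $1$ on $\ell^1(\Z;\ell^1)$.

Let $\nabla_nf(x):=f(x)-f(x-d^n)$, so that $\nabla_n^*\nabla_n$ has multiplier $w(d^nt)$. Given $0<\lambda\leq1/2$, take independent variables $\xi_j$ equal to $1$ with probability $\lambda$ and to $0$ otherwise. Define
\[
S_n:=\sum_{j<n}\xi_jd^j,\qquad E_nf(x):=\E f(x-S_n),\qquad H_n^\lambda:=E_n^*E_n.
\]
The multiplier of $H_n^\lambda$ is $h_n^\lambda(t)=\prod_{j<n}(1-\lambda(1-\lambda)w(d^jt))$. Each factor lies in $[0,1]$, so
\begin{equation}\label{e:slow}
0\leq1-h_n^\lambda\leq\lambda W_n.
\end{equation}

\begin{lemma}\label{l:walk}
Let $1<p<\infty$ and $r>2$. Uniformly in $\lambda$, we have $\mathcal R_p(H^\lambda)\lesssim1$ and, for every $U$,
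\[
\Big\|\Big(\sum_n|\nabla_nH_n^\lambda U_nf|^2\Big)^{1/2}\Big\|_p+\Big\|\V^r\Big(\sum_{j<n}\nabla_j^*\nabla_jH_j^\lambda U_jf:n\geq0\Big)\Big\|_p\lesssim\lambda^{-2}\mathcal R_p(U)\|f\|_p.
\]
\end{lemma}

\begin{proof}
We restrict to indices below $K$ and obtain bounds independent of $K$. Norms of random functions are taken in $L^p(\Z\times\Omega)$, where $\Omega$ is the probability space. They are unchanged by the substitution $y=x+S_K$.

Let $\mathcal B_j:=\sigma(\xi_j,\dots,\xi_{K-1})$. For fixed $y$, the martingale generated by $F_0:=f(y-S_K)$ is $F_j=E_jf(y-S_K+S_j)$. In terms of $x$,
\begin{equation}\label{e:diff}
F_j=E_jf(x+S_j),\qquad F_j-F_{j+1}=(\lambda-\xi_j)(\nabla_jE_jf)(x+S_{j+1}),
\end{equation}
as one checks separately for $\xi_j=0$ and $\xi_j=1$. The expectation of $F_j$ with $x$ fixed is $H_j^\lambda f(x)$. So Doob's inequality bounds $\sup_j|H_j^\lambda f|$ on every $\ell^p$, $p>1$, and the first assertion follows from \eqref{e:vv} and duality.

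Put $g_j:=U_j\nabla_jE_jf$ and $\mathcal S:=(\sum_j|g_j(x+S_{j+1})|^2)^{1/2}$. Since $U_j$ commutes with translations, we may apply the definition of $\mathcal R_p(U)$ at each point of $\Omega$. Using \eqref{e:diff}, the bound $|\lambda-\xi_j|\geq\lambda$ and Proposition \ref{p:mart}, we get
\[
\|\mathcal S\|_p\leq\mathcal R_p(U)\Big\|\Big(\sum_j|(\nabla_jE_jf)(x+S_{j+1})|^2\Big)^{1/2}\Big\|_p\lesssim\lambda^{-1}\mathcal R_p(U)\|f\|_p.
\]
For fixed $x$, integrating first in $\xi_j$ gives
\begin{align}
\E\big[(1-\xi_j)g_j(x+S_{j+1})\big]&=(1-\lambda)\nabla_jH_j^\lambda U_jf(x),\label{e:id1}\\
\E\big[(\lambda-\xi_j)g_j(x+S_{j+1})\big]&=\lambda(1-\lambda)\nabla_j^*\nabla_jH_j^\lambda U_jf(x).\label{e:id2}
\end{align}
By \eqref{e:id1}, the square function in the lemma is at most $2\E\mathcal S$.

For fixed $y$, the variable $\Delta_j:=(\lambda-\xi_j)g_j(y-S_K+S_{j+1})$ is $\mathcal B_j$-measurable, and $\E(\Delta_j\mid\mathcal B_{j+1})=0$. Proposition \ref{p:mart}, applied to the martingale $\sum_{j\geq n}\Delta_j$, yields
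\[
\Big\|\V^r\Big(\sum_{j<n}\Delta_j:n\Big)\Big\|_p\lesssim\|\mathcal S\|_p.
\]
Now return to the variable $x$ and take expectations. Since $\V^r$ is a seminorm, \eqref{e:id2} bounds the norm of the variation in the lemma by $O(\lambda^{-1}\|\mathcal S\|_p)$.
\end{proof}

For a trigonometric polynomial $v$, let $B_n^v$ be the operator with multiplier $b_n(t)v(d^nt)$.

\begin{proposition}\label{p:linear}
Let $1<p<\infty$ and $r>2$. Then
\begin{equation}\label{e:linvar}
\|\V^r(B_nf:n\geq0)\|_p\lesssim\|f\|_p,
\end{equation}
and for every trigonometric polynomial $v$ with $v(0)=0$,
\begin{equation}\label{e:linsq}
\Big\|\Big(\sum_n|B_n^vf|^2\Big)^{1/2}\Big\|_p\lesssim_v\|f\|_p.
\end{equation}
\end{proposition}

\begin{proof}
Call $p_1\in(1,2)$ \emph{good} if $\mathcal R_{p_1}(B^v)<\infty$ for all trigonometric polynomials $v$.

\smallskip
\emph{Step 1: the proposition holds for $p=2$, and for $p_1<p<p_1'$ whenever $p_1$ is good.}
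For any $v$ and $i\geq1$, set
\[
U_n^{(i)}:=B_n^v\prod_{1\leq j<i}\big(I-H_n^{2^{-j}}\big).
\]
By \eqref{e:decay} and \eqref{e:slow},
\[
\mathcal R_2(U^{(i)})\leq\|v\|_\infty2^{-i(i-1)/2}\sup_{W\geq0}W^{i-1}e^{-cW}\lesssim_vC^ii!\,2^{-i(i-1)/2}\lesssim_v2^{-i^2/4}.
\]
If $p_1$ is good, Lemma \ref{l:walk} gives $\mathcal R_{p_1}(U^{(i)})\lesssim_{v,p_1}C_{p_1}^i$. By interpolation and duality, $\mathcal R_p(U^{(i)})\lesssim_v2^{-ci^2}$ for each $p$ under consideration. Since $U_n^{(i)}-U_n^{(i+1)}=H_n^{2^{-i}}U_n^{(i)}$, we obtain the expansion
\[
B_n^v=\sum_{i\geq1}H_n^{2^{-i}}U_n^{(i)}.
\]
Apply Lemma \ref{l:walk} to each term. As $\sum_i4^i2^{-ci^2}<\infty$, we find that
\begin{equation}\label{e:key}
\Big\|\Big(\sum_n|\nabla_nB_n^vf|^2\Big)^{1/2}\Big\|_p+\Big\|\V^r\Big(\sum_{j<n}\nabla_j^*\nabla_jB_j^vf:n\geq0\Big)\Big\|_p\lesssim_v\|f\|_p.
\end{equation}
A trigonometric polynomial vanishing at $0$ is divisible by $1-e(-t)$, so \eqref{e:linsq} follows.

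For \eqref{e:linvar} we remove the drift of the digits, as is done by a telescoping identity in \cite{BIK}. Let $\bar a:=\E_{a\in D}a$ and
\[
\chi(t):=1+\frac{\bar a}{d-1}(1-e(-t)).
\]
Then $m'(0)+(d-1)\chi'(0)=0$, so $m(t)\chi(dt)-\chi(t)$ has a double zero at $0$. It therefore equals $w(t)v(t)$ for some trigonometric polynomial $v$. Hence $B_{j+1}^\chi-B_j^\chi=\nabla_j^*\nabla_jB_j^v$, and \eqref{e:key} bounds the variation of $B_n^\chi f$. The difference $B_n^\chi-B_n=B_n^{\chi-1}$ is controlled by \eqref{e:linsq}.

\smallskip
\emph{Step 2: if the proposition holds for $p$, then $2p/(p+1)$ is good.}
By linearity it suffices to consider $v(t)=e(-jt)$, for which $B_n^v$ is convolution with a probability measure. Since $B_n^v=B_n+B_n^{v-1}$ and $B_0=I$, estimates \eqref{e:linvar} and \eqref{e:linsq} bound $\sup_n|B_n^vf|$ on $\ell^p$. Now use \eqref{e:vv}.

\smallskip
The two steps show that $4/3$ is good, and that the infimum $p_*$ of the good exponents satisfies $p_*\leq2p_*/(p_*+1)$. Thus $p_*=1$, and Step 1 applies to every $1<p<\infty$.
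\end{proof}

\section{Exponential Sums over Cantor Sets}\label{s:weyl}
In this section $P$ has degree $k\geq2$ and leading coefficient $\kappa$. We first treat a multilinear form in short strings of digits.

\begin{lemma}\label{l:window}
There are $c_0>0$ and $L_0$, depending only on $d,D,k$, with the following property. Let $L\geq L_0$ and $X:=d^L$. Let $y_1,\dots,y_k$ be independent, each the difference of two independent uniform elements of $\D_L$. If $\gamma\in\R$ and
\[
\E\,e(\gamma y_1\cdots y_k)\geq X^{-c_0},
\]
then $\gamma$ is within $X^{-1}$ of a rational of denominator at most $X^{1/4}$.
\end{lemma}

\begin{proof}
Put $\varepsilon:=1/(100k)$. A sum of $h$ independent differences of digits lies in a given class modulo $d$ with probability at most $d^{-1}\sum_{0\leq j<d}|m(j/d)|^{2h}$. By \eqref{e:decay}, we can fix $h$ so that this is at most $d^{-1+\varepsilon}$.

Let $Y_1,\dots,Y_k$ be independent, with $Y_i$ a sum of $h$ independent copies of $y_i$. Then $|Y_i|\leq hX$. Exposing the $L$ digit positions from the lowest upward gives
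\[
\max_y\Prob(Y_i=y)\leq X^{-1+\varepsilon}.
\]
For real $z$ we have $\E e(zy_i)=|b_L(z)|^2\geq0$ and $\E e(zY_i)=|b_L(z)|^{2h}$. Replacing one variable at a time and using Jensen's inequality, we obtain
\[
\E\,e(\gamma Y_1\cdots Y_k)\geq X^{-c_0h^k}=X^{-\varepsilon},\qquad\text{where }c_0:=\varepsilon h^{-k}.
\]

Let $\pi(z):=\Prob(Y_2\cdots Y_k=z)$, which is supported in $|z|\lesssim X^{k-1}$. We have $\pi(0)\leq kX^{-1+\varepsilon}$. For $z\neq0$ the divisor bound gives $\pi(z)\lesssim X^{1-k+k\varepsilon}$, so $\sum_{z\neq0}\pi(z)^2\lesssim X^{1-k+k\varepsilon}$.

By Dirichlet's theorem there is a reduced fraction $a/Q$ with $Q\leq X^{k-1/2}$ and $|\gamma-a/Q|\leq Q^{-1}X^{1/2-k}\leq Q^{-2}$. As the integer $y$ runs over an interval of length $Q/2$, the points $\gamma y$ are $(2Q)^{-1}$-separated modulo $1$. Apply Cauchy--Schwarz, and then the large sieve inequality on each of $O(1+X/Q)$ such intervals. For $L_0$ large,
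\begin{align*}
X^{-2\varepsilon}&\lesssim X^{-1+\varepsilon}\sum_{|y|\leq hX}\Big|\sum_{z\neq0}\pi(z)e(\gamma yz)\Big|^2\\
&\lesssim X^{-1+\varepsilon}(1+X/Q)(X^{k-1}+Q)X^{1-k+k\varepsilon}\lesssim X^{(k+1)\varepsilon}\big(Q^{-1}+X^{-1/2}\big).
\end{align*}
Since $(k+3)\varepsilon\leq1/40$, this forces $Q\leq X^{1/4}$ when $L_0$ is large. Also $|\gamma-a/Q|\leq X^{-1}$.
\end{proof}

\begin{proposition}\label{p:weyl}
There is $C=C(d,D,k)$ with the following property. Let $R$ be a real polynomial of degree at most $k$, whose $x^k$-coefficient is $\alpha$. If $n\geq0$, $0<\delta\leq1/2$ and $|\E_{a\in\D_n}e(R(a))|\geq\delta$, then
\[
\|Q\alpha\|\leq\delta^{-C}d^{-kn}\quad\text{for some integer }1\leq Q\leq\delta^{-C}.
\]
\end{proposition}

\begin{proof}
Take the least $L\geq L_0$ for which $X=d^L$ satisfies $X^{-c_0}\leq\delta^{2^k}$. Then $X\leq\delta^{-O(1)}$. If $n<kL$, the choice $Q=1$ works, so suppose $n\geq kL$.

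Choose $k$ disjoint windows $[j_i,j_i+L)\subset[0,n)$ of digit positions. The sum $J:=j_1+\dots+j_k$ can be any integer between
\[
J_0:=\tbinom k2L\qquad\text{and}\qquad J_1:=J_0+kn-k^2L.
\]
Fix the digits outside the windows so that the conditional average still has modulus at least $\delta$. Then $a=a_0+\sum_id^{j_i}x_i$, with the $x_i$ independent and uniform on $\D_L$. The polynomial $R(a)$ equals $k!\alpha d^Jx_1\cdots x_k$ plus terms each of which omits some $x_i$. Applying Cauchy--Schwarz once in each variable eliminates those terms, and leaves
\[
\delta^{2^k}\leq\E\,e(k!\alpha d^Jy_1\cdots y_k).
\]
So for each $J_0\leq J\leq J_1$, Lemma \ref{l:window} gives
\[
k!\alpha d^J=\rho_J+\theta_J,\qquad|\theta_J|\leq X^{-1},
\]
where $\rho_J$ is a rational of denominator at most $X^{1/4}$.

For $J<J_1$, the number $\theta_{J+1}-d\theta_J=d\rho_J-\rho_{J+1}$ has denominator at most $X^{1/2}$ and modulus at most $(d+1)/X$. We may assume $L_0$ so large that it must vanish. Therefore
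\[
|\theta_{J_0}|=d^{J_0-J_1}|\theta_{J_1}|\leq X^{k^2}d^{-kn}.
\]
Take $Q$ to be $k!d^{J_0}$ times the denominator of $\rho_{J_0}$.
\end{proof}

Let $\sigma_M(\beta):=\frac1M\sum_{j<M}e(-\beta P(\Phi(j)))$ be the multiplier of $A_M$. By \eqref{e:Phi}, $\sigma_{uq^n}(\beta)$ is an average of sums to which Proposition \ref{p:weyl} applies, with $\alpha=-\kappa\beta$. After enlarging $C$, we conclude for $0<\delta\leq1/2$ that
\begin{equation}\label{e:minor}
|\sigma_{uq^n}(\beta)|\geq\delta\quad\Longrightarrow\quad|\beta-a/Q|\leq\delta^{-C}d^{-kn}\ \text{ for some integers $a$ and }1\leq Q\leq\delta^{-C}.
\end{equation}
Near rationals, $\sigma_{uq^n}$ is described by the function
\[
\psi_u(\theta):=\E_{0\leq v<u}\int e\big(-\kappa\theta(\Phi(v)+y)^k\big)\,d\nu(y).
\]

\begin{lemma}\label{l:major}
There is a function $G$ on $\mathbb Q/\Z$, with $G(0)=1$, such that for $u\geq1$, $\theta\in\R$ and $\rho$ of denominator $Q\leq2^{\lfloor n/2\rfloor}$,
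\begin{equation}\label{e:major}
\sigma_{uq^n}(\rho+\theta)=G(\rho)\psi_u(d^{kn}\theta)+O_u\big(Qe^{-cn/\log(2Q)}+|\theta|d^{(k-1/2)n}\big).
\end{equation}
Moreover, $|G(\rho)|\lesssim Q^{-c}$ and $|\psi_u(\theta)|\lesssim|\theta|^{-c}$.
\end{lemma}

\begin{proof}
Let $h:=\lfloor n/2\rfloor$. With $j$ uniform in $[0,uq^n)$, write $\Phi(j)=x_0+d^hx_1$, where $x_0$ is uniform on $\D_h$ and independent of $x_1$. Then
\[
P(\Phi(j))=\kappa(d^hx_1)^k+O_u(d^{(k-1/2)n}).
\]
The variable $d^{h-n}x_1$ is obtained from $\Phi(v)+y$, where $v$ is uniform in $[0,u)$ and $y$ has law $\nu$, by keeping $n-h$ digits of $y$. Hence
\[
\E\,e(-\kappa\theta(d^hx_1)^k)=\psi_u(d^{kn}\theta)+O_u(|\theta|d^{(k-1/2)n}).
\]
To prove \eqref{e:major}, it thus suffices to show that, uniformly in $x_1$,
\begin{equation}\label{e:equi}
\E_{x_0}e(-\rho P(x_0+d^hx_1))=G(\rho)+O(Qe^{-cn/\log(2Q)}).
\end{equation}

Expand $e(-\rho P(x))=\sum_\xi\gamma_\xi e(-\xi x)$ over $\xi\in Q^{-1}\Z/\Z$, with $|\gamma_\xi|\leq1$. The left side of \eqref{e:equi} becomes $\sum_\xi\gamma_\xi b_h(\xi)e(-\xi d^hx_1)$.

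Suppose that some power of $d$ annihilates $\xi$. Since $Q\leq2^h$, already $d^h\xi=0$. The corresponding term is then $\gamma_\xi\prod_{j\geq0}m(d^j\xi)$, which depends on none of $n,u,x_1$. Define $G(\rho)$ to be the sum of these terms.

For every other $\xi$ we have $\|d^j\xi\|\geq1/Q$ for all $j\geq0$. As $\|dt\|=d\|t\|$ when $\|t\|\leq1/(2d)$, any $\lceil\log_2Q\rceil+1$ consecutive indices $j$ include one with $\|d^j\xi\|>1/(2d)$. Now \eqref{e:decay} gives $|b_h(\xi)|\lesssim e^{-cn/\log(2Q)}$, and \eqref{e:equi} follows.

By \eqref{e:major}, we have $\sigma_{uq^n}(\rho)\to G(\rho)$ and $\sigma_{uq^n}(d^{-kn}\theta)\to\psi_u(\theta)$ as $n\to\infty$. Let $0<\delta\leq1/2$. If $|G(\rho)|>\delta$, then for large $n$ the fraction in \eqref{e:minor} must be $\rho$, so $Q\leq\delta^{-C}$. If $|\psi_u(\theta)|>\delta$, then for large $n$ that fraction must be $0$, so $|\theta|\leq\delta^{-C}$. These are the two decay estimates.
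\end{proof}

\section{Proofs of the Main Theorems}\label{s:proof}
Each $M\in\G_s$ is uniquely $uq^n$ with $q^s\leq u<q^{s+1}$, and we use $u$ and $n$ in this sense. The elements of $\G_s$ are ordered first by $n$ and then by $u$.

\begin{proof}[Proof of Theorem \ref{t:mainZ} for $\deg P\leq1$]
Constant $P$ is trivial. Otherwise, translating and splitting $\Z$ into residue classes reduces us to $P(x)=x$. By \eqref{e:Phi}, $A_{uq^n}=B_n+B_n^{\sigma_u-1}$, where $\sigma_u(t)=\E_{0\leq v<u}e(-t\Phi(v))$. Thus
\[
\V^r(A_Mf:M\in\G_s)\leq\V^r(B_nf:n\geq0)+2\sum_{q^s\leq u<q^{s+1}}\Big(\sum_n|B_n^{\sigma_u-1}f|^2\Big)^{1/2}.
\]
Since $\sigma_u(0)=1$, Proposition \ref{p:linear} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mainZ} for $k=\deg P\geq2$]
Fix an even integer $p_0$ with $p_0'<p<p_0$. By interpolation there is $\vartheta\in(0,1]$ such that
\begin{equation}\label{e:interp}
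\|\mathfrak m\|_{M_p}\leq\|\mathfrak m\|_\infty^\vartheta\|\mathfrak m\|_{M_{p_0}}^{1-\vartheta}.
\end{equation}
Take a smooth $\eta$ with $\mathbf1_{[-1/4,1/4]}\leq\eta\leq\mathbf1_{[-1/2,1/2]}$. For a constant $A$ chosen below, define
\[
\varphi_n(\theta):=\eta(d^{(k-1/4)n}\theta),\qquad\Psi_M(\theta):=\psi_u(d^{kn}\theta),\qquad\Omega_M:=\Psi_M\varphi_n,\qquad l(n):=\lfloor A\log_2n\rfloor.
\]
Each $A_M$ is a contraction, so we may discard finitely many $M$ and assume that $n\geq n_0$, with $n_0$ large. In particular, the translates of $\operatorname{supp}\varphi_n$ by $\Sigma_{l(n)}$ are disjoint, and Proposition \ref{p:IW} applies at all levels $l\leq l(n)$ to multipliers supported in $\operatorname{supp}\varphi_n$.

\smallskip
\emph{Step 1: estimates on $\R$.}
Let $M^+$ be the successor of $M$ in $\G_s$. We claim that, for finitely supported $|\epsilon_M|\leq1$,
\begin{equation}\label{e:real}
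\|\W^r(\Op(\Omega_M)f:M\in\G_s)\|_{L^p(\R)}\lesssim\|f\|_p,\qquad
\Big\|\sum_M\epsilon_M(\Omega_{M^+}-\Omega_M)\Big\|_{M_{p_0}(\R)}\lesssim1.
\end{equation}
The multiplier $\Psi_M-\Omega_M$ has $M_1$ norm $O(1)$. By the decay of $\psi_u$, its supremum is $O(d^{-cn})$. Its $M_p$ and $M_{p_0}$ norms are therefore summable in $M$, and we may replace $\Omega_M$ by $\Psi_M$ in \eqref{e:real}.

Self-similarity gives $\psi_{q^{s+1}}(\theta)=\psi_{q^s}(d^k\theta)$, so $\Psi_{M^+}-\Psi_M=(\psi_{u+1}-\psi_u)(d^{kn}\cdot)$ for every $M$. The second estimate now follows from Proposition \ref{p:cont}, one $u$ at a time. For the first, write $\psi_u=\psi_{q^s}+(\psi_u-\psi_{q^s})$. Proposition \ref{p:cont} bounds the contribution of $\psi_{q^s}$. Together with Khinchine's inequality, it also bounds the square function of the remainder.

\smallskip
\emph{Step 2: passage to the major arcs.}
Put
\[
\Lambda_M(\beta):=\sum_{\rho\in\Sigma_{l(n)}}G(\rho)\Omega_M(\beta-\rho),
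\]
and split
\[
\sigma_M-\Lambda_M=\sigma_M\big(1-\varphi_n^{[l(n)]}\big)+\big(\sigma_M\varphi_n^{[l(n)]}-\Lambda_M\big).
\]
By \eqref{e:minor} with $\delta^{-C}=n^A/2$, the first term has supremum $O_A(n^{-A/C})$. By Proposition \ref{p:IW} with $\varepsilon=1/A$, its $M_{p_0}$ norm is $O_A(n)$. Choose $A:=3C/\vartheta$. Then \eqref{e:interp} bounds its $M_p$ norm by $O(n^{-2})$.

By \eqref{e:major}, the second term has supremum $O(e^{-\sqrt n})$. Estimating each fraction separately, its $M_{p_0}$ norm is $O(n^{2A})$. Altogether $\sum_M\|\sigma_M-\Lambda_M\|_{M_p}<\infty$, so it suffices to bound the variation of $\Op(\Lambda_M)f$.

\smallskip
\emph{Step 3: the arithmetic factor.}
Let $N_l:=(l+l_0)^3$, $K_l:=d^{2kN_l}$ and $\eta_l:=\eta(K_l\,\cdot)$. The constant $l_0$ is chosen so large that Proposition \ref{p:IW} applies to $\eta_l$ at level $l$, that the translates of $\operatorname{supp}\eta_l$ by $\Sigma_l$ are disjoint, and that $l\leq\lfloor N_l/2\rfloor$. Define
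\[
\Gamma_l(\beta):=\sum_{\rho\in\Sigma_l\setminus\Sigma_{l-1}}G(\rho)\eta_l(\beta-\rho).
\]
For $n_0$ large and $l\leq l(n)$, we have $\eta_l=1$ on $\operatorname{supp}\varphi_n$. Consequently
\begin{equation}\label{e:factor}
\Lambda_M=\sum_{l=0}^{l(n)}\Gamma_l\,\Omega_M^{[l]}.
\end{equation}
We claim that, for some $c_1>0$,
\begin{equation}\label{e:Gamma}
\|\Gamma_l\|_{M_p}\lesssim2^{-c_1l}.
\end{equation}
Compare $\Gamma_l$ with $\Gamma_l':=\sigma_{q^{s+N_l}}\cdot(\eta_l^{[l]}-\eta_l^{[l-1]})$. On $\operatorname{supp}\eta_l$ we have $\psi_{q^s}(d^{kN_l}\theta)=1+O(d^{-kN_l})$, so \eqref{e:major} gives $\|\Gamma_l-\Gamma_l'\|_\infty\lesssim e^{-cl^2}$. Also $\|\Gamma_l-\Gamma_l'\|_{M_{p_0}}\lesssim4^l$, and hence $\|\Gamma_l-\Gamma_l'\|_{M_p}\lesssim2^{-l}$ by \eqref{e:interp}.

The decay of $G$ now yields $\|\Gamma_l'\|_\infty\lesssim2^{-cl}$, while Proposition \ref{p:IW} yields $\|\Gamma_l'\|_{M_{p_0}}\lesssim_\varepsilon2^{\varepsilon l}$. Another use of \eqref{e:interp} proves \eqref{e:Gamma}.

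\smallskip
\emph{Step 4: the multi-frequency variation.}
Let $I_l$ be the final segment of $\G_s$ on which $n\geq n_0$ and $l(n)\geq l$. We show that for every $\varepsilon>0$,
\begin{equation}\label{e:multi}
\big\|\W^r(\Op(\Omega_M^{[l]})f:M\in I_l)\big\|_p\lesssim_\varepsilon2^{\varepsilon l}\|f\|_p.
\end{equation}
Split $I_l$ according to whether $n\leq C_12^l$ or $n>C_12^l$, where $C_1$ is a large constant.

The first range has $O(2^l)$ elements. Its initial term is bounded by Proposition \ref{p:IW}. For its variation we use the Rademacher--Menshov inequality
\[
\V^2(a_j:0\leq j\leq2^t)\leq\sqrt2\sum_{i=0}^t\Big(\sum_{0\leq j<2^{t-i}}|a_{(j+1)2^i}-a_{j2^i}|^2\Big)^{1/2},
\]
with $t=l+O(1)$, repeating the last term if necessary. By Khinchine's inequality, each square function is controlled by the $M_p$ norms of multipliers
\[
\Big(\sum_{M\in I_l}\epsilon_M(\Omega_{M^+}-\Omega_M)\Big)^{[l]},\qquad|\epsilon_M|\leq1.
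\]
These norms are $O_\varepsilon(2^{\varepsilon l/2})$ by \eqref{e:real} and Proposition \ref{p:IW}. Summing over $i$ proves \eqref{e:multi} in this range.

In the second range, let $Q_l:=\operatorname{lcm}(1,\dots,2^l)\leq4^{2^l}$ and $\widetilde\eta_l:=\eta(K_lQ_l\,\cdot)$. If $C_1$ is large, $\Omega_M$ is supported in $|\theta|\leq(4K_lQ_l)^{-1}$. Since $\Sigma_l\subset Q_l^{-1}\Z/\Z$, it follows that
\[
\Omega_M^{[l]}(\beta)=\widetilde\eta_l^{\,[l]}(\beta)\sum_{a\in\Z}\Omega_M(\beta-a/Q_l).
\]
The first factor is independent of $M$ and has $M_p$ norm $O_\varepsilon(2^{\varepsilon l})$. The second is handled by \eqref{e:real} and Proposition \ref{p:MSW}, used with the norm $\W^r$ on finite subsets of the range. This proves \eqref{e:multi}.

\smallskip
Finally, \eqref{e:factor} gives
\[
\V^r(\Op(\Lambda_M)f:n\geq n_0)\lesssim\sum_{l\geq0}\W^r\big(\Op(\Omega_M^{[l]})\Op(\Gamma_l)f:M\in I_l\big).
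\]
The $\ell^p$ norms of the terms sum to $O(\|f\|_p)$, by \eqref{e:Gamma} and \eqref{e:multi} with $\varepsilon=c_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $q^{n-1}<M\leq q^n$, then $|A_Mf|\leq qA_{q^n}|f|$. Since $q^n\in\G_0$ and $A_1$ is a translation, Theorem \ref{t:mainZ} implies
\begin{equation}\label{e:max}
\big\|\sup_{M\geq1}|A_Mf|\big\|_{\ell^p}\lesssim\|f\|_{\ell^p}.
\end{equation}
Calder\'on's transference principle \cite{Cal} carries both estimates to $X$. When $P\geq0$ on $\mathcal C$ it uses only forward orbits, so invertibility is not needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main0}]
We may assume $f\geq0$. By Theorem \ref{t:main}, for almost every $x$ the averages $A_M^Tf(x)$ have a finite limit along each $\G_s$. Every $\G_s$ contains all large powers of $q$, so these limits have a common value $f^*(x)$.

The quantity $MA_M^Tf(x)$ is nondecreasing in $M$, and consecutive elements of $\G_s$ have ratio at most $1+q^{-s}$. Therefore
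\[
(1+q^{-s})^{-1}f^*\leq\liminf_MA_M^Tf\leq\limsup_MA_M^Tf\leq(1+q^{-s})f^*.
\]
Letting $s\to\infty$ gives $A_M^Tf\to f^*$ almost everywhere. By the maximal inequality and dominated convergence, this also holds in $L^p$. To finish, note that with $M=|\mathcal C_N|$,
\begin{equation}\label{e:CN}
C_N^Tf=\frac{M+1}MA_{M+1}^Tf-\frac1Mf\circ T^{P(0)}.\qedhere
\end{equation}
\end{proof}

\section{Divergence at the Endpoint}\label{s:L1}
We no longer assume $\gcd D=1$. Suppose that $D$ tiles, with complement $D'$; necessarily $0\in D'$. The first lemma says that a difference of two elements of $\D_\ell$ rarely lies in $\D_\ell$.

\begin{lemma}\label{l:leak}
Let $y,a$ be independent and uniform on $\D_\ell$, and let $\iota\in\{0,1\}$. Then
\[
\Prob\big((y-a-\iota)\bmod d^\ell\in\D_\ell\big)\leq(1-q^{-4})^{\lfloor\ell/2\rfloor}.
\]
\end{lemma}

\begin{proof}
Since $D$ is a proper subset of the digits, some $z\in D$ has $(z-1)\bmod d\notin D$. Perform the subtraction from the lowest digit upward, in pairs of positions $j,j+1$, with initial borrow $\iota$. If the borrow entering position $j$ is $1$, then the digits $(y_j,a_j)=(z,0)$ produce a digit outside $D$. If it is $0$, then $y_j=0$ and $a_j\neq0$ create a borrow, after which $(y_{j+1},a_{j+1})=(z,0)$ produces a digit outside $D$. So, conditionally on all lower positions, each pair produces a forbidden digit with probability at least $q^{-4}$.
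\end{proof}

\begin{proposition}\label{p:bad}
For every $\varepsilon>0$ there are $L\geq0$ and a periodic $F:\Z\to[0,\infty)$ of mean at most $\varepsilon$, such that $\max_{0\leq n\leq L}B_nF\geq1$ outside a set of density at most $\varepsilon$. The period may be taken to be any sufficiently large integer.
\end{proposition}

\begin{proof}
Call $\alpha\geq0$ \emph{admissible} if for every $\varepsilon>0$ there are $L$ and a periodic $F\geq0$ of mean at most $\alpha+\varepsilon$, with $\max_{n\leq L}B_nF\geq1$ outside a set of density at most $\varepsilon$. The period can then be any large integer $R$. Indeed, restrict $F$ to $[0,R)$ and extend it periodically; this changes the mean and the exceptional density by $o(1)$ as $R\to\infty$.

The admissible values form a closed set containing $1$. Let $\alpha$ be the least of them, and suppose for a contradiction that $\alpha>0$. We will combine two copies of a nearly optimal $F$. The first acts early, and its mass later spreads into the region assigned to the second, which can then be scaled down.

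Fix $\ell$ with $(1-q^{-4})^{\lfloor\ell/2\rfloor}\leq\alpha/32$, and put $\delta:=(q/d)^\ell$. Let $\D^*$ be the set of $y\in\D_\ell$ such that
\[
\Prob_{a\in\D_\ell}\big((y-a-\iota)\bmod d^\ell\in\D_\ell\big)\leq\tfrac12\qquad\text{for both }\iota=0,1.
\]
Lemma \ref{l:leak} and Markov's inequality give $|\D^*|\geq(1-\alpha/8)q^\ell$.

Given $\varepsilon>0$, take $L$ and $F$ as in the definition of admissibility, with prime period $R>d$. Adding a constant, we may assume that the mean of $F$ is exactly $\alpha+\varepsilon$. Choose $h$ with $d^{L-h}\leq\varepsilon$, and set
\[
y(x):=\lfloor x/d^h\rfloor\bmod d^\ell,\qquad Y:=\{x:y(x)\in\D_\ell\},\qquad Y^*:=\{x:y(x)\in\D^*\}.
\]

\smallskip
\emph{The first copy.}
Let $F_1:=F\mathbf1_{\Z\setminus Y^*}$. As $R$ and $d$ are coprime, its mean is at most $(\alpha+\varepsilon)(1-(1-\alpha/8)\delta)$. If $x\notin Y^*$ and $(x\bmod d^h)\geq d^L$, then $y(x-a)=y(x)$ for all $a\in\D_L$, so $B_nF_1(x)=B_nF(x)$ for $n\leq L$. Hence
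\begin{equation}\label{e:early}
\max_{n\leq L}B_nF_1\geq1\quad\text{on }\Z\setminus Y^*,\text{ apart from a set of density at most }2\varepsilon.
\end{equation}

Since $Y^*$ has period $d^{h+\ell}$, for $n\geq h+\ell$ we have
\[
B_nF_1(x)=\E_{a\in\D_{h+\ell}}\Big[\mathbf1_{\Z\setminus Y^*}(x-a)\,\E_{a'\in\D_{n-h-\ell}}F(x-a-d^{h+\ell}a')\Big].
\]
Because $R>d$ is prime, $|m|<1$ at the nonzero points of $R^{-1}\Z/\Z$, and multiplication by $d$ permutes these points. So the inner average tends to $\alpha+\varepsilon$ as $n\to\infty$, uniformly in $x$ and $a$.

Write $a=a_0+d^ha_1$ with $a_0\in\D_h$ and $a_1\in\D_\ell$. Then $y(x-a)=(y(x)-a_1-\iota)\bmod d^\ell$, where $\iota\in\{0,1\}$ depends only on $x$ and $a_0$. If $x\in Y^*$, it follows that $x-a\notin Y$ with probability at least $1/2$. Thus there is $H\geq h+\ell$ such that
\begin{equation}\label{e:background}
B_nF_1\geq\alpha/3\quad\text{on }Y^*,\qquad\text{for all }n\geq H.
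\end{equation}

\smallskip
\emph{The second copy.}
Let
\[
S:=\Big\{\sum_{j<H}a_j'd^j:a_j'\in D',\ \text{with }a_j'=0\text{ for }h\leq j<h+\ell\Big\}.
\]
By the tiling property, $(t,a)\mapsto t+a$ is a bijection from $S\times\D_H$ onto $Y\cap[0,d^H)$. In particular $|S|q^H=\delta d^H$. Define
\[
F_2(t+d^Hz):=(1-\alpha/3)q^HF(z),\qquad t\in S,\quad z\in\Z,
\]
and let $F_2=0$ elsewhere. This function is periodic, with mean $(\alpha+\varepsilon)(1-\alpha/3)\delta$.

Every $x\in Y$ has the form $t+a+d^Hz$ with $t\in S$, $a\in\D_H$ and $z=\lfloor x/d^H\rfloor$. Keeping only the elements of $a+d^H\D_n$ in the average defining $B_{H+n}$, we obtain
\[
B_{H+n}F_2(x)\geq(1-\alpha/3)B_nF(z).
\]
Combined with \eqref{e:background}, this shows that $\max_{n\leq L}B_{H+n}(F_1+F_2)\geq1$ on $Y^*$, apart from a set of density at most $\varepsilon$.

\smallskip
In view of \eqref{e:early}, we have $\max_{n\leq H+L}B_n(F_1+F_2)\geq1$ outside a set of density at most $3\varepsilon$. The mean of the periodic function $F_1+F_2$ is at most
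\[
(\alpha+\varepsilon)\big(1-(1-\alpha/8)\delta+(1-\alpha/3)\delta\big)=(\alpha+\varepsilon)\big(1-\tfrac5{24}\alpha\delta\big).
\]
Since $\delta$ does not depend on $\varepsilon$, the number $\alpha(1-\frac5{24}\alpha\delta)<\alpha$ is admissible. This contradiction shows that $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:L1}]
For $j\geq1$, take $F_j$ and $L_j$ from Proposition \ref{p:bad} with $\varepsilon=4^{-j}$. Choose a Rokhlin tower covering all but measure $4^{-j}$ of $X$, whose height is a multiple of the period of $F_j$ and exceeds $4^jd^{L_j}$. Let $f_j$ equal $F_j(-i)$ on the $i$th level and vanish off the tower. Then $\|f_j\|_1\leq4^{-j}$.

On every level $i$ except the top $d^{L_j}$, we have $A_{q^n}^Tf_j=B_nF_j(-i)$ for $n\leq L_j$. So $\sup_nA_{q^n}^Tf_j\geq1$ outside a set of measure at most $3\cdot4^{-j}$.

The function $f:=\sum_j2^jf_j$ is integrable, and the Borel--Cantelli lemma gives $\sup_nA_{q^n}^Tf=\infty$ almost everywhere. Each average is finite almost everywhere, so the upper limit is infinite too. Now apply \eqref{e:CN}.
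\end{proof}

\section{Euclidean Analogues}\label{s:euc}
We use the discretization from \cite[Section 5]{BIK}. Suppose that $f(x)=F(\lfloor d^Lx\rfloor)$ and $0\leq n\leq L$. If $y$ has law $\nu$, then $d^{L-n}y=a+y'$, where $a$ is uniform on $\D_{L-n}$ and $y'\in[0,1]$ is independent of $a$. Hence, with $z:=\lfloor d^Lx\rfloor$,
\begin{equation}\label{e:step}
\mathcal K_nf(x)\ \text{ is a convex combination of }\ B_{L-n}F(z)\ \text{ and }\ B_{L-n}F(z-1).
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:cantor}]
Let $1<p<\infty$. By \eqref{e:step} and \eqref{e:max} with $P(x)=x$,
\[
\big\|\max_{n\leq K}|\mathcal K_nf|\big\|_{L^p(\R)}\lesssim\|f\|_{L^p(\R)}
\]
for all such step functions with $L\geq K$, uniformly in $K$ and $L$. These functions are dense, so $\sup_n|\mathcal K_nf|$ is bounded on $L^p(\R)$. Convergence is clear for continuous $f$ of compact support. It extends to $L^p$ by the maximal inequality, and to $L^p_{\mathrm{loc}}$ because $\nu$ has compact support.

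Now suppose that $D$ tiles, and take $F_j$ and $L_j$ from Proposition \ref{p:bad} with $\varepsilon=4^{-j}$. Increasing $L_j$ if necessary, we may arrange that $F_j$ has period $d^{L_j}$. The function
\[
f_j(x):=F_j(\lfloor d^{L_j}x\rfloor)+F_j(\lfloor d^{L_j}x\rfloor+1)
\]
has period $1$, and $\int_0^1f_j\leq2\cdot4^{-j}$. By \eqref{e:step}, $\mathcal K_nf_j(x)\geq B_{L_j-n}F_j(\lfloor d^{L_j}x\rfloor)$ for $0\leq n\leq L_j$. Thus $\sup_n\mathcal K_nf_j\geq1$ on $[0,1]$ outside a set of measure at most $4^{-j}$. As in the proof of Theorem \ref{t:L1}, the locally integrable function $f:=\sum_j2^jf_j$ satisfies $\limsup_n\mathcal K_nf=\infty$ almost everywhere.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bou} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989), 5--41.
\bibitem{BIK} F. Brokering Pinilla, A. Iosevich and B. Krause, \emph{Pointwise convergence of ergodic averages along integer Cantor sets}, arXiv:2607.16064.
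\bibitem{BM} Z. Buczolich and R. D. Mauldin, \emph{Divergent square averages}, Ann. of Math. 171 (2010).
\bibitem{B+} A. Burgin, A. Fragkos, M. T. Lacey, D. Mena and M. C. Reguera, \emph{Integer Cantor sets: arithmetic combinatorial properties}, arXiv:2602.15292.
\bibitem{Cal} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. USA 59 (1968).
\bibitem{CHW} X. Cen, G. Hong and X. Wu, \emph{Disproof of Wright's Problems 14 and 15 on lacunary maximal functions}, arXiv:2610.23563.
\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986).
\bibitem{FWZ} Y.-S. Fu, X.-G. Wang and M. Zhu, \emph{Deterministic Salem sets, spectral measures and Wright's problems 14 and 15 on lacunary maximal functions}, arXiv:2612.01991.
\bibitem{Green} B. Green, \emph{Waring's problem with restricted digits}, arXiv:2309.09383.
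\bibitem{IW} A. D. Ionescu and S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. 19 (2006).
\bibitem{JSW} R. L. Jones, A. Seeger and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{KMPWW} D. Kosz, M. Mirek, S. Peluse, R. Wan and J. Wright, \emph{The multilinear circle method and a question of Bergelson}, Ann. of Math., to appear.
\bibitem{KMSZ} D. Kosz, M. Mirek, W. S{\l}omian and J. Zhang, \emph{Remarks on the Ionescu--Wainger multiplier theorem}, arXiv:2606.12663.
\bibitem{KS} B. Kra and O. Shalom, \emph{Ergodic averages and the large intersection property along IP sets}, preprint (2024).
\bibitem{LaV} P. LaVictoire, \emph{Universally $L^1$-bad arithmetic sequences}, J. Anal. Math. 113 (2011).
\bibitem{Lep} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976).
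\bibitem{MSW} A. Magyar, E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis: spherical averages}, Ann. of Math. 155 (2002).
\bibitem{May} J. Maynard, \emph{Primes with restricted digits}, Invent. Math. 217 (2019).
\bibitem{MST} M. Mirek, E. M. Stein and B. Trojan, \emph{$\ell^p(\Z^d)$-estimates for discrete operators of Radon type: variational estimates}, Invent. Math. 209 (2017).
\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Differentiation in lacunary directions}, Proc. Nat. Acad. Sci. USA 75 (1978).
\bibitem{Orn} D. Ornstein, \emph{On the pointwise behavior of iterates of a self-adjoint operator}, J. Math. Mech. 18 (1968).
\bibitem{Rota} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. 68 (1962).
\bibitem{Tao} T. Tao, \emph{Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group}, Forum Math. Sigma 3 (2015).
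\bibitem{Zhou} X. Zhou, \emph{Fourier decay and endpoint estimates for lacunary maximal operators}, arXiv:2610.21197.
\end{thebibliography}

\end{document}
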